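\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-1}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\leff}{\ell_{\rm eff}}
\newcommand{\lp}{\ell_\parallel}

\begin{document}

\title{Cosmic microwave background and cosmic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Space may end at a reflective boundary that cuts the last-scattering surface.
It has been argued that such a boundary, if located at $z>15$, is almost invisible in the cosmic microwave background and can only be found through pairs of gravitational wave events.
In this paper, we ask how much the microwave background can really tell.
For a flat boundary in linear perturbation theory, we find that:
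1) the boundary marks a ring on the sky, where the variance of the $E$-mode potential is exactly doubled in the limit of instantaneous recombination;
2) in the small-angle limit, with the standard analytic model of recombination, the polarization signal-to-noise ratio obeys ${\rm SNR}^2\geq\leff/2$, where $\leff$ counts the well-measured multipoles and does not depend on the distance of the boundary;
3) for an unmasked ring and any boundary redshift from 15 to 500, the SNR exceeds 10 at the temperature noise level of Planck and 20 at the polarization noise level of the Simons Observatory, and the latter allows a blind search with 99\% detection probability and a false alarm probability below $10^{-10}$;
4) the chance of catching one gravitational wave pair in five years is below $4\times10^{-5}$ even for a very generous source population, whatever the delays between mergers.
\end{abstract}

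\maketitle

\section{Introduction}
\label{sec:intro}

Does space have an edge, and could we tell if it did?
Most studies of the global structure of space assume that there is no edge and look for a nontrivial topology.
The best known test is the search for matched circles in the Cosmic Microwave Background (CMB) \cite{Cornish}, which has so far found nothing \cite{PlanckTop}.
Polarization is especially useful for this test, because it is free of the Doppler and integrated Sachs-Wolfe terms \cite{Riazuelo,Bielewicz}.
The method has also been extended to orbifolds with a fixed point or a fixed line \cite{BenDavid,Rathaus}.
It does not apply to a mirror plane, which only matches each point of a circle with itself.

Walls and boundaries have received less attention.
Chang, Kleban and Levi \cite{Chang} pointed out that a moving reflective wall produces a Doppler-shifted disk in the CMB.
This shift vanishes for a wall at rest in comoving coordinates.
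A domain wall present during inflation can modulate the CMB variance through its tension \cite{Jazayeri}.
Very recently, the COMPACT collaboration \cite{Ford} studied comoving Dirichlet boundaries {\it outside} the last-scattering surface (LSS).
For an ideal three-dimensional survey, they found such boundaries to be detectable only within 2--4\% of the survey diameter beyond its edge.
They expect a boundary inside the LSS to be easier to find, but their calculation excludes this case.

A comoving reflective Cosmic Boundary (CB) {\it inside} the LSS was considered by Shi, Che, Huang, Hu and Mei \cite{Shi}.
They argued that it has little effect on the CMB, because the reflected part of the LSS is statistically identical to the part it replaces.
They concluded that gravitational waves (GWs) appear to be the only probe when the redshift $z_q$ of the nearest point of the CB exceeds 15.
Their scheme needs two mergers of the same massive black hole to be seen together, one directly and one in reflection.
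With sources at $z=20$, it reaches $z_q\leq20$ and cannot fix the orientation of the CB for $z_q>18$.
They left open the chance of finding such pairs.

In this paper, we show that the CMB is a far stronger probe of the same boundary.
The direct and reflected parts of the sky do look alike, but the ring along which they join is special.
The underlying effect is familiar from acoustics, where the mean square pressure of a random sound field doubles at a rigid wall \cite{Waterhouse}, and from random waves in billiards \cite{Berry}.
Our main result is a pair of lower bounds on the resulting signal-to-noise ratio (SNR), Eqs.~(\ref{eq:E}) and (\ref{eq:T}).
They include instrumental noise and the finite thickness of the LSS, and can be evaluated from the measured angular power spectra.
They extend the reach from $z_q\leq20$ to $z_q\approx500$ without relying on any rare event.

Section \ref{sec:cb} describes the perturbations in the presence of the CB.
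Section \ref{sec:scheme} derives and evaluates the bounds, treats the search over unknown boundary positions, and bounds the number of GW pairs.
Section \ref{sec:sum} summarizes the results and their limitations.

\section{The cosmic boundary and the primordial perturbations}
\label{sec:cb}

We use the geometry of Ref.~\cite{Shi} and set the speed of light to one.
The background is spatially flat, with the observer O at the origin.
The CB is the plane $x_n\equiv\bm n\cdot\bm x=d$, fixed in comoving coordinates, and $R\bm x=\bm x+2(d-x_n)\bm n$ is the reflection in it.
The LSS has radius $\chi\approx13.88$ Gpc.
It meets the CB on a circle centered on $\bm n$, which we call the {\it ring}, with angular radius $\theta$ given by $\cos\theta=d/\chi$.

We make two assumptions about the perturbations:
\begin{itemize}
\item \underline{{\it Reflection}}
Particles and radiation are reflected specularly, fluids have no normal velocity at the CB, and the CB has no extrinsic curvature.
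These are the conditions obeyed by a solution in the full space that is even under $R$.
The Einstein-Boltzmann equations are invariant under $R$, so the observed sky is that of an unbounded universe with even initial data.
This includes the change of handedness of polarized light on reflection.

\item \underline{{\it Initial state}}
The curvature perturbation $\zeta$ is a sum of the eigenmodes $\sqrt2\cos[k_n(x_n-d)]e^{i\bm p\cdot\bm x}$, with $\bm p$ parallel to the CB.
The amplitudes are independent and Gaussian, with spectrum $P(k)$.
This is the usual prescription for spaces with nontrivial topology or boundaries \cite{PlanckTop,Ford}.
\end{itemize}
If $\xi$ is the correlation function of the unbounded universe, the product formula for cosines gives
\be
\langle\zeta(\bm x)\zeta(\bm x')\rangle=\xi(|\bm x-\bm x'|)+\xi(|\bm x-R\bm x'|)\,.
\label{eq:image}
\ee

One might instead demand that the initial state be homogeneous right up to the CB, and drop the second term.
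This does not remove the signal on small scales, because reflected sound waves rebuild it.
To see this, fix $\bm p\neq0$ and let $y,y'\geq0$ be distances from the CB.
The two initial covariances differ by the kernel $\xi_p(y+y')$, where $\xi_p$ is the Fourier transform of $\xi$ parallel to the CB.
For a power-law spectrum it decays exponentially, so it defines a compact operator.
The acoustic part of an observable near the CB has a kernel $f(k_n)\cos(kr_s+\delta)$, where $f$ is square integrable and $r_s$ is the sound horizon.
As $r_s\to\infty$ at fixed $f$, this kernel keeps a nonzero norm but tends weakly to zero by the Riemann-Lebesgue lemma.
The expectation value of a compact operator in it therefore tends to zero, and the two states give the same acoustic signal in this limit.
We use Eq.~(\ref{eq:image}) from now on.

Write the temperature or polarization multipoles as $a_{\ell m}=4\pi i^\ell\int\frac{d^3k}{(2\pi)^3}\Delta_\ell(k)\zeta(\bm k)Y^*_{\ell m}(\hat{\bm k})$, with $\bm n$ as the polar axis and $\Delta_\ell$ the usual transfer function.
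The first term of Eq.~(\ref{eq:image}) gives the usual spectrum $C_\ell$.
The second adds to the covariance the term
\be
\delta C_{\ell m,\ell'm'}=\delta_{mm'}\,\frac2\pi\,i^{\ell-\ell'}(-1)^{\ell'+m}\int d^3k\,P(k)\Delta_\ell(k)\Delta_{\ell'}(k)\,e^{-2ik_nd}\,Y^*_{\ell m}(\hat{\bm k})Y_{\ell'm}(\hat{\bm k})\,.
\label{eq:dC}
\ee

Let $N_\ell$ be the spectrum of the beam-deconvolved Gaussian noise, and let $D=C+N$.
In a real basis, the whitened data $w=D^{-1/2}a$ have covariance $1$ without the CB and $1+M$ with it, where $M=D^{-1/2}\,\delta C\,D^{-1/2}$.
If $\cA$ is the linear map from $\zeta/\sqrt P$ to the signal, then $C=\cA\cA^\dagger$ and $\delta C=\cA\cR\cA^\dagger$, where $\cR$ is the action of $R$ on fields.
Since $\cR$ is self-adjoint with eigenvalues $\pm1$, we have $-C\leq\delta C\leq C$, and so
\be
-1\leq M\leq1\,.
\label{eq:norm}
\ee
Equations (\ref{eq:dC}) and (\ref{eq:norm}) are exact in linear theory.

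\section{Detection scheme}
\label{sec:scheme}

The signal is easiest to see in polarization.
If all the polarization is produced at the distance $\chi$, the $E$-mode transfer function is \cite{ZS}
\be
\Delta^E_\ell(k)=\frac34\sqrt{\frac{(\ell+2)!}{(\ell-2)!}}\;\Pi(k)\,\frac{j_\ell(k\chi)}{(k\chi)^2}\,,
\ee
where $\Pi$ is the quadrupole source per unit $\zeta$.
Define the $E$-mode potential $\psi$ by $\psi_{\ell m}=\sqrt{(\ell-2)!/(\ell+2)!}\;a^E_{\ell m}$.
Apart from its missing monopole and dipole, $\psi$ is the value on the LSS of the three-dimensional scalar field $\phi(\bm k)=3\Pi(k)\zeta(\bm k)/(2k\chi)^2$.
This field has a covariance of the form (\ref{eq:image}), and the two terms are equal on the ring, where $R\bm x'=\bm x'$.
The monopole and dipole only affect azimuthal numbers $|m|\leq1$.
The Fourier modes of $\psi$ along the ring therefore obey
\be
\langle|\psi_m|^2\rangle_{\rm CB}=2\,\langle|\psi_m|^2\rangle_{\rm no~CB}\,,\qquad|m|\geq2\,,
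\label{eq:double}
\ee
on the full sky, for every $P(k)$, every $\Pi(k)$ and every $d<\chi$.
Modes with different $|m|$ are independent, so a single sky offers hundreds of tests of this factor of two.

To include noise and the thickness of the LSS, we use the standard quadratic statistic for a change of covariance (see, e.g., \cite{Hanson}), $Z=w^TMw-\tr M$.
Without the CB it has mean zero and variance $2\,\tr M^2$, and with the CB its mean is $\tr M^2$.
Hence
\be
{\rm SNR}^2=J/2\,,\qquad J\equiv\tr M^2\,.
\ee
Since $M$ is block diagonal in $m$, $J$ is a sum of nonnegative terms, and any range of $m$ gives a lower bound.

\subsection{Lower bounds on the SNR}
\label{sec:bounds}

We work in the small-angle limit, in which the sky near the ring is flat and the ring is straight.
This requires $|m|\gg1$.
It also requires $\chi-d$ to be large compared with the correlation length of the modes used, which is a few tens of Mpc.
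We therefore stop at $z_q=500$, where $\chi-d\approx210$ Mpc.

Put the origin on the ring.
Let $q$ be the component of $\bm k$ along the ring, $k_n$ the component normal to the CB, and $k_t$ the remaining one.
The components across the ring on the sky and along the line of sight are, respectively,
\be
u=k_t\cos\theta-k_n\sin\theta\,,\qquad v=k_t\sin\theta+k_n\cos\theta\,.
\ee
A prime will denote a quantity evaluated at the reflected wave vector, $k_n\to-k_n$.
In particular, $u'=u\cos2\theta+v\sin2\theta$, and $du\,du'=\sin2\theta\,dk_t\,dk_n$.
The multipole is $\ell=\chi(u^2+q^2)^{1/2}$, and the azimuthal number is $m=\lp\sin\theta$, with $\lp=q\chi$.

Different values of $q$ decouple.
At fixed $q$, any map that is linear in $\zeta$ has Fourier modes
\be
X(u)=\int dv\,\Sigma(u,v)\,g(u,v)\,,
\ee
where $g\propto\zeta/\sqrt P$ is unit white noise in the absence of the CB.
Its power spectrum is $C(u)=\int dv\,W$, with $W=|\Sigma|^2$.
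The CB adds to the covariance of $g$ a delta function that pairs $(u,v)$ with $(u',v')$.
Integrating over it, with $\partial u'/\partial v=\sin2\theta$, we get
\be
M_q(u,u')=\frac{\Sigma\,\Sigma'^{\,*}}{\sin2\theta\,\sqrt{D(u)D(u')}}\,.
\label{eq:kernel}
\ee
Squaring and summing over both signs of $m$ gives
\be
J=2\sin\theta\int_0^\infty d\lp\,J_q\,,\qquad
J_q=\frac1{\sin2\theta}\int dk_t\,dk_n\,\frac{WW'}{D(u)D(u')}\,.
\label{eq:J}
\ee
The integrand is nonnegative and does not contain the phase of $\Sigma$.
It is also unchanged if the map is multiplied by a filter $B(\ell)$, which multiplies $W$, $C$ and $N$ by $B^2$.

For any trial function $f(k_n)$, the Cauchy-Schwarz inequality gives
\be
J_q\geq\frac1{\sin2\theta}\,\frac{\big[\int dk_n\,\Gamma f\big]^2}{\int dk_t\,dk_n\,D(u)D(u')f^2}\,,\qquad
\Gamma(k_n)\equiv\int dk_t\,\sqrt{WW'}\,.
\ee
We make two choices of $f$, and write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the $L^1$ and $L^2$ norms at fixed $q$.
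For $f=1$, changing variables to $(u,u')$ shows that the integral in the denominator is $\|D\|_1^2/\sin2\theta$.
For $f=\Gamma$, we apply the Cauchy-Schwarz inequality again, at fixed $k_n$:
\be
\int dk_t\,D(k_t\cos\theta-k_n\sin\theta)\,D(k_t\cos\theta+k_n\sin\theta)\leq\frac{\|D\|_2^2}{\cos\theta}\,.
\ee
The two choices give
\be
J_q\geq\max\left\{\frac{\|\Gamma\|_1^2}{\|D\|_1^2}\,,\;\frac1{2\sin\theta}\,\frac{\|\Gamma\|_2^2}{\|D\|_2^2}\right\}\,,
\label{eq:general}
\ee
for any linear source and any filter.

It remains to relate $\Gamma$ to the measured spectrum.
We use the standard analytic model of recombination \cite{Seljak,ZH,Mukhanov}, in which the sources at last scattering are averaged along the line of sight with a Gaussian visibility function of comoving width $\sigma$.
In this model,
\be
W_E=\ell^4F_E(k)^2\,e^{-\sigma^2v^2}\,,\qquad
W_T=\big[F(k)^2+G(k)^2v^2\big]e^{-\sigma^2v^2}\,.
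\label{eq:model}
\ee
Here $F_E$, $F$ and $G$ describe the quadrupole, monopole and Doppler sources.
They contain the primordial spectrum, the acoustic oscillations and the damping, and we leave them {\it arbitrary}.

Choose $B^2=e^{-\sigma^2\ell^2/\chi^2}$ for the temperature, and $\ell^{-4}$ times this for the $E$ mode.
The map is then smoothed on the sky by the same length as along the line of sight.
The two Gaussians combine into $e^{-\sigma^2k^2}$, which is invariant under reflection and can be absorbed into $F_E$, $F$ and $G$.
In terms of the filtered spectra, define
\be
\nu(\lp)=\max\left\{\frac{\|N\|_1}{\|C\|_1}\,,\frac{\|N\|_2}{\|C\|_2}\right\}\,,\qquad
\leff=\int\frac{d\lp}{[1+\nu(\lp)]^2}\,,
\label{eq:leff}
\ee
where the integral covers any chosen range of $\lp>0$.
By the triangle inequality, $\|D\|\leq(1+\nu)\|C\|$ in both norms.

\begin{itemize}
\item \underline{{\it Polarization}}
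The filtered $W_E$ depends only on $k$, so $W'=W$.
Its integrals along any two lines at the same distance from the origin of the $(k_t,k_n)$ plane are equal.
Thus $\Gamma$ and $C$ are the same function, and Eqs.~(\ref{eq:J}) and (\ref{eq:general}) give
\be
{\rm SNR}_E^2\;\geq\;\max\Big\{\frac12\,,\;\sin\theta\Big\}\,\leff\,.
\label{eq:E}
\ee

\item \underline{{\it Temperature}}
The Cauchy-Schwarz inequality gives $\sqrt{WW'}\geq F^2+G^2|vv'|$.
On a circle $(k_t,k_n)=\kappa(\cos\alpha,\sin\alpha)$, the functions $F$ and $G$ are constant, $v^2$ has mean $\kappa^2/2$, and $vv'=(\kappa^2/2)(\cos2\alpha-\cos2\theta)$.
The ratio of the means of $|vv'|$ and $v^2$ is therefore
\be
\gamma(\theta)=\frac1\pi\int_0^\pi|\cos\beta-\cos2\theta|\,d\beta=\frac2\pi\Big[\sin2\theta+\Big(\frac\pi2-2\theta\Big)\cos2\theta\Big]\,,
\ee
which decreases from $1$ at $\theta=0$ to its minimum $2/\pi$ at $\theta=45^\circ$.
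Integrating over $\kappa$ gives $\|\Gamma\|_1\geq\gamma\|C\|_1$.
So, however large the Doppler term is,
\be
{\rm SNR}_T^2\;\geq\;\gamma(\theta)^2\sin\theta\;\leff\,.
\label{eq:T}
\ee
\end{itemize}

The bound ${\rm SNR}_E^2\geq\leff/2$ does not depend on the distance of the CB.
A more distant CB makes a shorter ring, but it meets the LSS at a shallower angle and so affects a wider band of the sky.
Indeed, the area of a sphere between two nearby parallel planes does not depend on where they cut it.

Equation (\ref{eq:E}) cannot be improved by a constant factor.
If the filtered $W$ is a Gaussian in $k$ and there is no noise, then $W/C$ is a normalized function of $v$ alone.
Changing variables to $(v,v')$ gives $J_q=1/\sin^22\theta$, so the bound is attained, for each $q$, at $\theta=45^\circ$.

\subsection{CMB experiments and expected sensitivity}
\label{sec:numbers}

Only a lower envelope of the measured spectra is needed to bound $\leff$.
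For $\ell\geq250$ we take
\be
C_\ell\geq\bar C\,e^{-\ell^2/\ell_1^2}\,,\qquad N_\ell=N_0\,e^{\ell^2\sigma_b^2}\,,
\ee
where $\sqrt{N_0}$ is the map noise and $\sigma_b={\rm FWHM}/\sqrt{8\ln2}$ is the beam width.
The envelopes in Table \ref{tab:exp} are chosen to pass below the acoustic troughs of the Planck best-fit spectra \cite{PlanckPar}.
For the temperature we use the 217 GHz channel of Planck alone \cite{PlanckI}.
For the polarization we use the depth planned for the Simons Observatory (SO), with its 145 GHz beam \cite{SO}.

Let $\alpha_s=\sigma^2/\chi^2+\ell_1^{-2}$ and $\alpha_n=\sigma^2/\chi^2-\sigma_b^2$.
The temperature norms in Eq.~(\ref{eq:leff}) are then bounded by Gaussian integrals, which give
\be
\nu(\lp)\leq\nu_0\,e^{\lp^2/\ell_2^2}\,,\qquad
\nu_0=\frac{N_0}{\bar C}\sqrt{\frac{\alpha_s}{\alpha_n}}\,,\qquad
\ell_2^{-2}=\ell_1^{-2}+\sigma_b^2\,.
\label{eq:nu}
\ee
The same bound holds for the $E$ mode.
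The extra weight $\ell^{-4}$ decreases with $|u|$, while the ratio of the noise to the envelope increases, so by Chebyshev's integral inequality the weight can only lower the ratio of their norms.
We set $\sigma/\chi=10^{-3}$, or $\sigma\approx14$ Mpc.
A larger width would only reduce $\nu_0$.

\begin{table}[h]
\caption{Inputs and the resulting constants in Eq.~(\ref{eq:nu}). The last column gives lower bounds on $(1+\nu)^{-2}$ at $\lp=500$, 750, 1000, 1250 and 1500.}
\label{tab:exp}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $\sqrt{N_0}$ ($\mu$K arcmin) & FWHM & $\bar C$ ($\mu$K$^2$) & $\ell_1$ & $\nu_0$ & $\ell_2$ & $(1+\nu)^{-2}$\\
\hline
Planck $T$ & 47 & $5'$ & $1.2\times10^{-2}$ & 950 & 0.029 & 819 & 0.92, 0.87, 0.78, 0.59, 0.29\\
SO $E$ & 8.5 & $1.4'$ & $1.0\times10^{-4}$ & 1100 & 0.084 & 1080 & 0.82, 0.77, 0.69, 0.57, 0.40
\end{tabular}
\end{ruledtabular}
\end{table}

We keep only $250\leq\lp\leq1500$.
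This avoids the large scales on which reionization and the late integrated Sachs-Wolfe effect add power.
The bound on $(1+\nu)^{-2}$ is decreasing, so its integral is at least 250 times the sum of the last column of Table \ref{tab:exp}.
This gives 862 for Planck and 812 for SO, and we use
\be
\leff>800
\ee
for both.

To convert $z_q$ to $\theta$, we use $\chi-d=\eta(z_q)-\eta(1090)$.
At these redshifts the conformal time is $\eta=2(\sqrt{a+a_{\rm eq}}-\sqrt{a_{\rm eq}})/(H_0\sqrt{\Omega_m})$, with $a=1/(1+z)$, $a_{\rm eq}=1/3400$, $H_0=67.7$ km/s/Mpc and $\Omega_m=0.311$.
The results are in Table \ref{tab:snr}.
Between neighboring columns, one can take $\sin\theta$ from the smaller ring and $\gamma$ from the larger.
It follows that
\be
{\rm SNR}_T>10\,,\qquad{\rm SNR}_E>20\qquad\mbox{for all}\quad15\leq z_q\leq500\,.
\ee

\begin{table}[h]
\caption{Lower bounds on the SNR from Eqs.~(\ref{eq:E}) and (\ref{eq:T}), for an unmasked ring.}
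\label{tab:snr}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$z_q$ & 15 & 20 & 100 & 300 & 500\\
\hline
$d$ (Gpc) & 10.45 & 10.96 & 12.83 & 13.48 & 13.67\\
$\theta$ & $41.1^\circ$ & $37.9^\circ$ & $22.4^\circ$ & $13.8^\circ$ & $9.9^\circ$\\
$\gamma$ & 0.64 & 0.66 & 0.80 & 0.91 & 0.95\\
${\rm SNR}_T$ (Planck) & 14 & 14 & 14 & 12 & 11\\
${\rm SNR}_E$ (SO) & 22 & 22 & 20 & 20 & 20
\end{tabular}
\end{ruledtabular}
\end{table}

The polarization bound is stable against departures from the model (\ref{eq:model}).
Suppose only that the filtered $W$ is at least some function $W_0(k)\geq0$, with projected spectrum $C_0$.
Then $\Gamma\geq C_0$, and each bound in Eq.~(\ref{eq:general}) is reduced by at most the factor $\|C_0\|^2/\|C\|^2$.
A $k$-dependent shift of the time of last scattering has no effect at all, since it only changes the phase of $\Sigma$.

For two omitted effects we give estimates rather than bounds, using the typical values $v\sim k_n\sim0.03$ Mpc$^{-1}$.
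First, the plasma keeps oscillating, with sound speed $c_s\approx0.45$, during last scattering.
The Gaussian average then replaces the acoustic factor $\cos^2(kr_s+\delta)$ in $W_E$ by $\cos^2(kr_s+\delta)+\sinh^2(c_s\sigma^2kv)$, up to a function of $k$.
The new term carries about 7\% of the power at $\ell=1000$, and lowers the bound on $J$ by roughly 10\%.
Second, lensing moves the ring by about $2'$ \cite{Lewis}, or $\lambda\approx8$ Mpc.
This multiplies the mean of Eq.~(\ref{eq:kernel}) by $\exp(-2k_n^2\lambda^2\sin^2\theta)$ and costs roughly another 10\% of $J$ at $z_q=15$.

\subsection{Confirming and locating the CB}
\label{sec:search}

The position of the CB is not known in advance, so a large SNR at the true position is not enough.
We now bound the error probabilities of a search over all positions.

We need a Chernoff bound for Gaussian quadratic forms (cf.~\cite{Laurent}).
Let $g$ be a standard Gaussian vector, and let $A$ be symmetric with $-1\leq A\leq1$ and $\tr A^2\leq J_0$.
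For $0<t<1$,
\be
\ln\big\langle e^{t(g^TAg-\tr A)/2}\big\rangle=\frac12\sum_{n\geq2}\frac{t^n}n\,\tr A^n\leq\frac{J_0}2\big[-t-\ln(1-t)\big]\,.
\ee
For $x>0$, Markov's inequality with $t=x/(1+x)$ gives
\be
{\rm Prob}\big(g^TAg-\tr A\geq xJ_0\big)\leq e^{-J_0I(x)/2}\,,\qquad I(x)=x-\ln(1+x)\,.
\label{eq:tail}
\ee

Next we need a bank of templates $M_j$, one for each trial plane.
We keep multipoles up to $L=4000$.
This has a negligible effect on the bounds above, because the Gaussian filter is about $e^{-16}$ there.
A rotation through an angle $\epsilon$ acts on these multipoles as an operator within $L\epsilon$ of the identity.
It therefore changes $M$ by at most $2L\epsilon\sqrt J$ in the Hilbert-Schmidt norm.
In the small-angle limit, changing $\theta$ by $\epsilon$ is a translation across the ring and obeys the same bound.

Take a grid that comes within $\epsilon=1.25\times10^{-5}$ of every $\bm n$ and every $\theta$.
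For $15\leq z_q\leq500$, this needs about $4\times10^{10}$ directions and $2.2\times10^4$ radii, so $N_t=10^{15}$ templates suffice.
(This fine grid is a device for the proof, in which only $\ln N_t$ matters.)
Every $M$ is within $0.2\sqrt J$ of some $M_j$, and the cosine of the angle between the two is at least $\sqrt{0.96}>0.979$.

Suppose that $J\geq J_0$ for all planes in the range.
Define $A_j=M_j(J_0/\tr M_j^2)^{1/2}$ and $Z_j=w^TA_jw-\tr A_j$.
We claim a detection if some $Z_j$ reaches $xJ_0$, and choose $x,y>0$ with $x+2y\leq0.979$.
\begin{itemize}
\item \underline{{\it False alarm}}
Without a CB, $w$ is a standard Gaussian vector.
By Eq.~(\ref{eq:norm}), the bound (\ref{eq:tail}) applies to each $A_j$.
Summing over the bank gives
\be
P_{\rm false}\leq N_t\,e^{-J_0I(x)/2}\,.
\ee

\item \underline{{\it Missed detection}}
With a CB, the nearest template has $\langle Z_j\rangle=\tr(A_jM)\geq0.979J_0$.
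A miss requires $Z_j$ to fall at least $2yJ_0$ below its mean.
Writing $w=(1+M)^{1/2}g$, the fluctuation of $Z_j$ is a quadratic form in $g$ with matrix $\tilde A=(1+M)^{1/2}A_j(1+M)^{1/2}$.
Equation (\ref{eq:norm}) gives $-2\leq\tilde A\leq2$ and $\tr\tilde A^2\leq4J_0$.
Applying Eq.~(\ref{eq:tail}) to $-\tilde A/2$, we get
\be
P_{\rm miss}\leq e^{-J_0I(y)/2}\,.
\ee
\end{itemize}

For full-sky polarization at the SO noise level, Eq.~(\ref{eq:E}) allows $J_0=800$.
With $x=0.65$ and $y=0.16$, the two exponents are 59.7 and 4.63, so
\be
P_{\rm false}<10^{-10}\,,\qquad P_{\rm miss}<1\%\,.
\label{eq:errors}
\ee
A null result would thus exclude the whole range $15\leq z_q\leq500$, for every orientation, at 99\% confidence.
There is room for losses of the size estimated above.
For $J_0=650$, the choice $x=0.619$ and $y=0.18$ still gives $P_{\rm false}<10^{-4}$ and $P_{\rm miss}<1\%$.

A detection also locates the CB, since the center of the ring gives $\bm n$ and its radius gives $d$.
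We estimate the precision with the Fisher information.
Moving the CB by $\delta d$ multiplies the kernel (\ref{eq:kernel}) by $e^{-2ik_n\delta d}$.
Since $1+M\leq2$,
\be
{\cal F}_{dd}=\frac12\tr\big[(1+M)^{-1}\partial_dM\big]^2\geq\frac18\tr(\partial_dM)^2=\frac12\,\overline{k_n^2}\,J\,,
\ee
where the bar is an average over the integrand of Eq.~(\ref{eq:J}).
A tilt $\epsilon$ moves the CB by $\epsilon\chi\sin\theta\cos\varphi$ at azimuth $\varphi$, so ${\cal F}_{\epsilon\epsilon}=\frac12(\chi\sin\theta)^2{\cal F}_{dd}$.
For $J=800$ and an rms $k_n$ as low as $0.02$ Mpc$^{-1}$, the estimated error in $d$ is about 2.5 Mpc.
The error in orientation is about $1.4'$ at $z_q=20$ and $5'$ at $z_q=500$.
At both redshifts the GW scheme cannot determine the orientation \cite{Shi}.

\subsection{Comparison with coincident GW events}
\label{sec:gw}

Finally, we bound the number of pairs available to the scheme of Ref.~\cite{Shi}.
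We assume that the black hole population is statistically homogeneous, but make no assumption about the delays between mergers.

Let the detector operate during the conformal time interval $[\eta_0,\eta_0+T_{\rm obs}]$.
Consider a merger at $(\eta_1,\bm x)$ whose remnant merges again at $(\eta_2,\bm x+\bm s)$, where $\eta_2\geq\eta_1$ and the displacement obeys $|\bm s|\ll d$.
The reflected signal from the first merger travels the distance $r'=|\bm x-2d\bm n|$.
The direct signal from the second travels $r=|\bm x+\bm s|$.
Both are observed only if
\be
0\leq r'-(\eta_0-\eta_1)\leq T_{\rm obs}\,,\qquad0\leq r-(\eta_0-\eta_2)\leq T_{\rm obs}\,.
\ee
Thus $\bm x$ must lie in the intersection of two thin shells whose centers are a distance $|2d\bm n+\bm s|\approx2d$ apart.
In the bipolar coordinates $(r,r')$, the volume element is $\pi rr'\,dr\,dr'/d$.
To leading order in $T_{\rm obs}/d$ and $|\bm s|/d$, the allowed volume is then at most
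\be
\frac{\pi(\eta_0-\eta_1)^2\,T_{\rm obs}^2}d=\frac{T_{\rm obs}}{4d}\times4\pi(\eta_0-\eta_1)^2\,T_{\rm obs}\,.
\ee
This does not depend on $\eta_2$.
The second factor is the volume from which mergers at $\eta_1$ would be observed in an unbounded universe.

Let $N_1$ be the expected number of detectable mergers during $T_{\rm obs}$ in such a universe.
Let $K$ bound the mean number of later mergers in the history of each remnant.
Integrating over the merger rate gives
\be
\langle N_{\rm pair}\rangle\leq KN_1\frac{T_{\rm obs}}{4d}<4\times10^{-11}\,KN_1\,\Big(\frac{T_{\rm obs}}{5~{\rm yr}}\Big)\qquad\mbox{for}\quad z_q\geq15\,.
\label{eq:pairs}
\ee
Population models predict up to a few hundred massive black hole mergers per year \cite{Klein,Wang}.
Even with $N_1=10^4$ and $K=100$, the probability of observing any pair in five years is below $4\times10^{-5}$.
Confirming the CB in this way would require several pairs.

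\section{Summary}
\label{sec:sum}

In this paper, we have shown that a flat reflective CB inside the LSS leaves a strong signal in the CMB, along the ring where the two surfaces meet.
The variance of the $E$-mode potential is doubled on this ring for instantaneous recombination.
With noise and a finite thickness of the LSS, the signal obeys the bounds (\ref{eq:E}) and (\ref{eq:T}) for arbitrary primordial spectra and acoustic transfer functions.

For $15\leq z_q\leq500$, these bounds give an SNR above 10 for Planck temperature and above 20 for polarization at the SO noise level.
The latter is enough to establish or exclude the CB without knowing its position.
Coincident GW events, by contrast, are very unlikely to occur during a mission, as Eq.~(\ref{eq:pairs}) shows.

These results are analytic forecasts.
We have not analyzed any data and do not claim that the CB is already excluded.
The SNR bounds rely on the initial state (\ref{eq:image}), the small-angle limit and the source model (\ref{eq:model}).
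That model omits the radial extent of the early integrated Sachs-Wolfe source and the small quadrupole term in the temperature.
Lensing has only been estimated, and foregrounds and masks have not been included.
Since the signal is local along the ring, a mask should reduce $J$ roughly in proportion to the length removed.
This matters for SO, whose planned survey covers about 40\% of the sky.
A curved CB, and a CB with $z_q$ well above 500, need a separate treatment.

The exact covariance (\ref{eq:dC}) can be evaluated with numerical transfer functions, and the natural next step is to use it to search the existing Planck maps for the ring.

\end{document}
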